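\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{fullpage,amsmath,amsthm,amssymb,mathptmx}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{remarq}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\EE}{\mathbb E}
\newcommand{\law}{\overset{\mathcal L}{\longrightarrow}}

\begin{document}

\title{\Large\bf A short proof of the phase diagram for diffusions\\
with drift $\rho\,{\rm sgn}(x)|x|^\alpha/t^\beta$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\small\noindent{\bf Abstract: }Consider a linear Brownian motion subject to the drift
$\rho\,{\rm sgn}(x)|x|^\alpha/t^\beta$. Gradinaru and Offret determined its recurrence or
transience, its limit laws, its envelopes and its rates of escape and explosion. We give a short
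proof of this classification for all admissible parameters. Off the critical line
$2\beta=\alpha+1$ it rests on two observations. Under the line, with an attractive drift, the law
of the whole rescaled path is absolutely continuous with respect to that of an ergodic diffusion.
In all other cases the path eventually stops crossing the strip $t^\theta\le|x|\le2t^\theta$, for
$\theta$ slightly larger than $1/2$.}\\

{\small\noindent{\bf R\'esum\'e : }Gradinaru et Offret ont d\'ecrit le comportement en temps long
d'un mouvement brownien soumis \`a la d\'erive $\rho\,{\rm sgn}(x)|x|^\alpha/t^\beta$. Nous donnons
une preuve courte de leur classification. Hors de la droite critique, elle repose sur une
propri\'et\'e d'absolue continuit\'e en horizon infini et sur une dichotomie trajectorielle
\'el\'ementaire.}

\section{Introduction}

Write $[x]^\alpha:={\rm sgn}(x)|x|^\alpha$, with $[0]^\alpha:=0$, and consider the equation
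\begin{equation}\label{sde}
dX_t=dB_t+b(t,X_t)\,dt,\quad X_1=x_0,\quad\mbox{with}\quad b(t,x):=\rho\,t^{-\beta}[x]^\alpha,
\end{equation}
where $B$ is a Brownian motion with $B_1=0$. The parameters $(\rho,\alpha,\beta)$ belong to
\[
\mathcal P_-:=\{\rho<0,\ \alpha>-1\}\ \mbox{ (attractive case)}\quad\mbox{or}\quad
\mathcal P_+:=\{\rho>0\}\ \mbox{ (repulsive case)}.
\]
The main result of Gradinaru and Offret \cite{GO} describes the long time behaviour of $X$ on the
whole of $\mathcal P_-\cup\mathcal P_+$. It consists of six statements, Theorems 4.1, 4.2, 4.6,
4.7, 4.9 and 4.10 (we refer throughout to the arXiv version). Our aim is to prove all six by a
simpler route.

The phase diagram is governed by the sign of
\[
\kappa:=\frac{\alpha+1}{2}-\beta,
\]
since a path of size $\sqrt t$ accumulates a drift of order $t^{1/2+\kappa}$ during $[t,2t]$. On
the critical line $\kappa=0$, a change of scale makes the equation homogeneous and classical theory
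applies. The work lies off this line, where \cite{GO} uses three separate constructions. Limit laws
and envelopes come from a convergence lemma for asymptotically homogeneous diffusions, based on the
Stroock--Varadhan stability theorem, together with power transformations and several families of
comparison diffusions. The rate of transience comes from a sequence of stopping times and two
conditional Borel--Cantelli arguments. The explosive case above the line goes through a generalised
Brownian bridge and a five-step study of its terminal time.

We know of no other proof of the full classification. The closest later works concern the random
walks of Menshikov and Volkov \cite{MV}. Ngoc and Nguyen \cite{NN2} decide their recurrence for
$\rho>0$, $|\alpha|<1$, $\beta\ge0$, by stopping time methods. In \cite{NN1} they prove limit
theorems in $\R^d$ for a repulsive drift with $0<\alpha\le\beta\le1$. Under the line they use
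stochastic approximation and extend a non-convergence theorem of Raimond and Tarr\`es \cite{RT}.

We replace the three constructions by two observations.
\begin{enumerate}
\item[i)] If $\kappa>0$ and $\rho<0$, the rescaled equation differs from a homogeneous one by a
drift whose square has total integral proportional to $\int_1^\infty(X_t/t)^2dt$. It\^o's formula
for $X^4$ shows that this is finite. Girsanov's theorem then applies \emph{on the infinite
horizon}, and transfers the limit law and the envelope together.
\item[ii)] In the other non-critical cases, the strip $t^\theta\le|x|\le2t^\theta$ can be crossed
at late times in one direction only. Beyond the strip the noise is negligible and the equation can
be integrated. It only remains to decide on which side the path ends up.
\end{enumerate}
The proofs also give a little more: convergence in total variation in case i), and
$X_t-B_t=o(\sqrt t)$ a.s.\ on the event of non-explosion when $\kappa<0$ and $\alpha>-1$.

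Several ingredients are borrowed. From \cite{GO} we keep the change of scale, the treatment of the
critical line and of the linear case, the subtraction of $B$ near an explosion, and the use of
comparison when $\alpha\le-1$. Girsanov's theorem appears there too, for existence and in the
explosive case. Lemma \ref{ergodic} is a form of Motoo's theorem \cite{Mo}, and Lemma
\ref{girsanov} is a form of the criterion of Ershov \cite{Er} and of Liptser and Shiryaev
\cite{LS}. The equivalence of a large solution with a solution of the noiseless equation goes back
to Gihman and Skorohod \cite{GS}; see Pilipenko and Proske \cite{PP} for a pathwise version with
homogeneous power drift. Neglecting the drift by means of a bound of order $t^{1/2+\varepsilon}$ is
also the method of \cite{NN1} above the line. No result of \cite{GO} is used below.

Section 2 collects the classical tools and Section 3 contains the pathwise arguments. The six
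theorems are stated and proved in Section 4. The Appendix recalls the proofs of the two classical
lemmas.

\section{Change of scale and homogeneous equations}

By a solution of (\ref{sde}) we mean any weak solution, defined up to its explosion time
$\tau:=\lim_n\inf\{t:|X_t|\ge n\}$, with a drift integrable on compact subsets of $[1,\tau)$. When
$\alpha\le-1$ it is required to be nonnegative, as in \cite{GO}. Our results hold for every
solution, so the existence and uniqueness theory of \cite[\S3.1]{GO} is neither needed nor
revisited. By the occupation times formula, a solution spends zero Lebesgue time at $0$. We often
use that, a.s., $B_t=o(t^\theta)$ for all $\theta>1/2$.

\subsection{Change of scale}

Suppose that $\gamma\le1$ satisfies $\gamma(\alpha+1)=2\beta$. Let
$\varphi:[0,\infty)\to[1,\infty)$ solve $\varphi'=\varphi^\gamma$, $\varphi(0)=1$. Thus
$\varphi(s)=e^s$ if $\gamma=1$, and $\varphi(s)=(1+(1-\gamma)s)^{1/(1-\gamma)}$ otherwise. Set
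\[
Z_s:=\varphi(s)^{-\gamma/2}X_{\varphi(s)}\quad\mbox{and}\quad
W_s:=\int_1^{\varphi(s)}t^{-\gamma/2}dB_t .
\]
Then $W$ is a Brownian motion, and the product rule gives
\begin{equation}\label{Z}
dZ_s=dW_s+\big(\rho[Z_s]^\alpha-k(s)Z_s\big)ds,\quad\mbox{with}\quad
k(s):=\frac\gamma2\,\varphi(s)^{\gamma-1}\le\frac12 .
\end{equation}

\subsection{Two classical lemmas}

For $\lambda\in\{0,1\}$, consider the homogeneous equation
\begin{equation}\label{H}
dH_s=dW_s+\Big(\rho[H_s]^\alpha-\frac\lambda2H_s\Big)ds .
\end{equation}
Its drift is $-U_\lambda'/2$, where
\[
U_\lambda(x):=\frac{\lambda x^2}{2}-\frac{2\rho|x|^{\alpha+1}}{\alpha+1}\ \mbox{ if }\alpha\ne-1,
\qquad U_\lambda(x):=\frac{\lambda x^2}{2}-2\rho\ln x\ \mbox{ if }\alpha=-1 .
\]
Equation (\ref{H}) defines a regular diffusion, unique in law, with scale function
$S(x):=\int_1^xe^{U_\lambda}$ and speed measure $2e^{-U_\lambda}dx$ (see \cite[\S5.5]{KS} and
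\cite[Chap.~XI, \S1]{RY}). If $\alpha>-1$, it lives on $\R$. If $\alpha<-1$, it lives on
$(0,\infty)$, since $S(0+)=-\infty$. If $\alpha=-1$, it is the Bessel process of dimension
$2\rho+1$, rescaled as above when $\lambda=1$; the origin is instantaneously reflecting for
$\rho<1/2$ and inaccessible otherwise. A solution started at an inaccessible origin is positive at
all later times, because it spends no time at $0$. Hence this starting point needs no separate
treatment.

We use the ergodic theorem in the following form \cite[\S\S V.53--54]{RW}. For a recurrent regular
diffusion with finite speed measure, passage times between interior points have finite mean, and
the law at time $s$ converges in total variation to the normalised speed measure, whatever the
initial law. Put $c_{\rho,\alpha}:=|\alpha+1|/(2|\rho|)$.

\begin{lem}\label{ergodic}
Assume that $U_\lambda(x)\sim ax^p$ as $x\to\infty$, with $a,p>0$. Then the law of $H_s$ converges
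in total variation to the probability proportional to $e^{-U_\lambda}dx$, and a.s.
\[
\limsup_{s\to\infty}\frac{H_s}{(a^{-1}\ln s)^{1/p}}=1 .
\]
Moreover, a.s.,
\[
\liminf_{s\to\infty}\frac{H_s}{(c_{\rho,\alpha}\ln s)^{\frac1{\alpha+1}}}=1\ \mbox{ if }\alpha<-1,
\qquad
\liminf_{s\to\infty}\frac{\ln H_s}{\ln s}=-\frac1{2\rho-1}\ \mbox{ if }\alpha=-1,\ \rho>\frac12 .
\]
\end{lem}

\begin{lem}\label{girsanov}
Let $g$ be locally integrable on $\R$. Assume that the solution of $dH_s=dW_s+g(H_s)ds$,
$H_0=x_0$, does not explode, and let $\QQ$ be its law on ${\rm C}([0,\infty))$. Let $u$ be
continuous, set $J(w):=\int_0^\infty u(s,w_s)^2ds$, and let $Y$ solve
\[
dY_s=dW_s+\big(g(Y_s)+u(s,Y_s)\big)ds,\quad Y_0=x_0,
\]
up to its explosion time $\zeta$. Then, for every Borel set $A\subset\{J<\infty\}$, one has
$\PP(\zeta=\infty,\,Y\in A)=0$ if and only if $\QQ(A)=0$.
\end{lem}

\section{Pathwise study of solutions}

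For $\alpha\ne1$ set
\[
\nu:=\frac{1-\beta}{1-\alpha}=\frac12+\frac{\kappa}{1-\alpha}\quad\mbox{and, if }\rho,\nu>0,\quad
\ell:=\Big(\frac\rho\nu\Big)^{\frac1{1-\alpha}} .
\]
The function $\ell t^\nu$ solves the noiseless equation $x'=b(t,x)$.

\subsection{Large solutions}

\begin{lem}\label{large}
The following holds almost surely.
\begin{enumerate}
\item[i)] If $\tau<\infty$, then $\rho>0$, $\alpha>1$ and
\begin{equation}\label{blow}
|X_t|\underset{t\to\tau}{\sim}
\Big(\frac{\tau^\beta}{\rho(\alpha-1)(\tau-t)}\Big)^{\frac1{\alpha-1}} .
\end{equation}
\item[ii)] Suppose that $\tau=\infty$ and that, for some $\theta>1/2$, $|X_t|\ge t^\theta$ for all
large $t$. Then $\rho>0$. If $\alpha=1$, then $\kappa\ge0$. If $\alpha\neq1$, then
$(1-\alpha)\kappa>0$ and $|X_t|\sim\ell t^\nu$.
\end{enumerate}
\end{lem}

\noindent{\bf Proof.} If $\tau<\infty$, then $B$ is uniformly continuous on $[1,\tau]$ and $b$ is
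bounded on $[1,\tau]\times\{m\le|x|\le m+1\}$ for each $m\ge1$. The crossings of $[m,m+1]$ by $|X|$
thus have durations bounded below, so they are finitely many and $|X_t|\to\infty$.

In both cases, therefore, $X$ has a constant sign near $\tau$ and $B_t=o(|X_t|)$. The function
$y:=|X-B|$ is ${\rm C}^1$ near $\tau$, and
\[
y_t\sim|X_t|\to\infty,\qquad y_t^{-\alpha}y_t'\sim\rho\,t^{-\beta}\qquad(t\to\tau).
\]
Hence $\rho>0$, and the integrals $\int^\infty y^{-\alpha}dy$ and $\int^\tau t^{-\beta}dt$ are both
finite or both infinite. If $\tau<\infty$, this gives $\alpha>1$, and integration over $[t,\tau)$
gives (\ref{blow}).

If $\tau=\infty$, it shows that $\alpha>1$ exactly when $\beta>1$, which settles the case
$\alpha=1$. Otherwise $y_t^{1-\alpha}/|1-\alpha|$ is equivalent to $\rho\int_1^ts^{-\beta}ds$ if
$\alpha<1$, and to $\rho\int_t^\infty s^{-\beta}ds$ if $\alpha>1$. The bound $|X_t|\ge t^\theta$
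excludes $\beta=1$. So $y_t\sim\ell t^\nu$ with $\nu\ge\theta>1/2$, and therefore
$(1-\alpha)\kappa>0$.\hfill$\Box$

\subsection{A dichotomy}

\begin{lem}\label{strip}
Assume that $\kappa<0$, or that $\kappa>0$ and $\rho>0$. Let $\theta>1/2$ be close enough to $1/2$.
Then, a.s.\ on $\{\tau=\infty\}$,
\[
\mbox{either}\quad|X_t|\le2t^\theta\ \mbox{ for all large }t,\qquad\mbox{or}\quad
|X_t|\ge t^\theta\ \mbox{ for all large }t .
\]
\end{lem}

\noindent{\bf Proof.} The number $\delta:=\alpha\theta-\beta+1-\theta$ equals $\kappa$ when
$\theta=1/2$, so we may assume that it has the sign of $\kappa$. If both alternatives fail, then
$|X_s|/s^\theta$ crosses $[1,2]$ in each direction at arbitrarily late times. During a crossing
$[u,t]$ the sign of $X$ is constant and $s^{-\beta}|X_s|^\alpha$ lies between two constant
multiples of $s^{\theta-1+\delta}$. Moreover, as $u\to\infty$,
\[
|X_t|-|X_u|=\rho\int_u^ts^{-\beta}|X_s|^\alpha ds+o(t^\theta).
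\]
If $\kappa<0$, take upcrossings. The left side is $2t^\theta-u^\theta\ge t^\theta$, while the right
side is $o(t^\theta)$. If $\kappa>0$ and $\rho>0$, take downcrossings. The left side is
$t^\theta-2u^\theta$. For large $u$ we have $\rho s^{-\beta}|X_s|^\alpha\ge2\theta s^{\theta-1}$,
so the right side is at least $2t^\theta-2u^\theta+o(t^\theta)$. Both cases are
contradictory.\hfill$\Box$

\subsection{The unstable trajectory}

When $\alpha>1$ and $\kappa<0$, the curves $\pm\ell t^\nu$ separate the explosive solutions of the
noiseless equation from the bounded ones. That noise prevents convergence to an unstable state is a
familiar principle (see Pemantle \cite{Pe}). Here it suffices to vary one Gaussian coordinate.

\begin{lem}\label{unstable}
If $\rho>0$, $\alpha>1$ and $\kappa<0$, then
\[
\PP(\tau=\infty,\ |X_t|\sim\ell t^\nu)=0\quad\mbox{and}\quad0<\PP(\tau=\infty)<1 .
\]
\end{lem}

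\noindent{\bf Proof.} Write $B_t=\xi\,(t\wedge2-1)+\tilde B_t$, where $\xi:=B_2$ is a standard
Gaussian variable independent of $\tilde B$. Since $b$ is ${\rm C}^1$, equation (\ref{sde}) is
solved uniquely path by path. Fix $\tilde B$ and denote the solution by $X^\xi$.

Suppose that two values $\xi<\xi'$ give global solutions equivalent to $\ell t^\nu$. Their
difference $\Delta:=X^{\xi'}-X^\xi$ satisfies $\Delta_1=0$ and
\[
\Delta_t'=(\xi'-\xi){\bf 1}_{\{t<2\}}+q_t\Delta_t,\qquad
q_t:=\int_0^1\partial_xb(t,X^\xi_t+r\Delta_t)\,dr
\sim\rho\alpha\,t^{-\beta}(\ell t^\nu)^{\alpha-1}=\frac{\alpha\nu}t .
\]
So $\Delta_2>0$ and $\Delta_t=t^{\alpha\nu+o(1)}$, which contradicts $\Delta_t=o(t^\nu)$. The same
holds for $-\ell t^\nu$. Thus at most two values of $\xi$ give $|X_t|\sim\ell t^\nu$, and Fubini's
theorem proves the first claim.

Next, assume by symmetry that $x_0\ge0$. There are $c,C>0$, depending on $\tilde B$, such that
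$b(t,y+\tilde B_t)\ge cy^\alpha-C$ for $y\ge0$ and $t\in[1,2]$. If $\xi>C$, then
$y:=X^\xi-\tilde B$ stays nonnegative and satisfies $y'\ge\xi-C+cy^\alpha$ on $[1,2\wedge\tau)$. It
explodes before time $2$ as soon as $\int_0^\infty(\xi-C+cy^\alpha)^{-1}dy<1$, which holds for all
large $\xi$. Hence $\PP(\tau<\infty)>0$.

Finally, $\EE\int_1^\infty b(t,x_0+B_t)^2dt<\infty$, because $\alpha-2\beta<-1$. Lemma
\ref{girsanov}, with $g=0$, $u(s,x)=b(1+s,x)$ and $A=\{J<\infty\}$, gives
$\PP(\tau=\infty)>0$.\hfill$\Box$

\section{Asymptotic behaviour}

Let $\Lambda_{\rho,\alpha}$ and $\Pi_{\rho,\alpha}$ be the probabilities proportional to
$e^{-U_1}dx$ and $e^{-U_0}dx$ respectively, on $\R$ if $\alpha>-1$ and on $(0,\infty)$ otherwise.
The envelopes are
\[
L(t):=(2t\ln\ln t)^{\frac12},\quad
L_{\rho,\alpha}(t):=t^{\frac12}(c_{\rho,\alpha}\ln\ln t)^{\frac1{\alpha+1}},\quad
L_{\rho,\alpha,\beta}(t):=\Big(\frac{|\alpha+1-2\beta|}{2|\rho|}\,t^\beta\ln t\Big)^{\frac1{\alpha+1}}.
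\]
If $\gamma=2\beta/(\alpha+1)<1$ and $t=\varphi(s)\to\infty$, then $\ln s\sim(1-\gamma)\ln t$, so
\begin{equation}\label{convert}
\frac{X_t}{L_{\rho,\alpha,\beta}(t)}=(1+o(1))\,\frac{Z_s}{(c_{\rho,\alpha}\ln s)^{1/(\alpha+1)}} .
\end{equation}

We call $X$ {\sl recurrent} in $E$ if each point of $E$ is a.s.\ visited at arbitrarily large
times, and {\sl transient} if $|X_t|\to\infty$ a.s.\ as $t\to\tau$. Two remarks will be used
without further mention. By Lemma \ref{large}, $\tau=\infty$ a.s.\ unless $\rho>0$ and $\alpha>1$.
When $\alpha>-1$, the process $-X$ solves (\ref{sde}) from $-x_0$ and so has the same upper
envelope as $X$; if this envelope tends to infinity, recurrence in $\R$ follows.

\subsection{On the critical line: $2\beta=\alpha+1$}

\begin{thm}[Attractive case]\label{on-}
Let $(\rho,\alpha,\beta)\in\mathcal P_-$ and $2\beta=\alpha+1$. Then $X$ is recurrent in $\R$ and
$X_t/\sqrt t\law\Lambda_{\rho,\alpha}$. Almost surely,
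\begin{enumerate}
\item[i)] $\limsup X_t/L(t)=1$ if $\alpha<1$;
\item[ii)] $\limsup X_t/L_{\rho,\alpha}(t)=1$ if $\alpha>1$;
\item[iii)] $\limsup X_t/L(t)=(1-2\rho)^{-1/2}$ if $\alpha=1$.
\end{enumerate}
\end{thm}

\begin{thm}[Repulsive case]\label{on+}
Let $(\rho,\alpha,\beta)\in\mathcal P_+$ and $2\beta=\alpha+1$. For every $\alpha<1$, one has
$X_t/\sqrt t\law\Lambda_{\rho,\alpha}$ and $\limsup X_t/L(t)=1$ a.s. In addition:
\begin{enumerate}
\item[i)] If $|\alpha|<1$, then $X$ is recurrent in $\R$.
\item[ii)] If $\alpha<-1$, then $X$ is transient and $\liminf X_t/L_{\rho,\alpha}(t)=1$ a.s.
\item[iii)] If $\alpha>1$, then a.s.\ $\tau<\infty$ and (\ref{blow}) holds.
\item[iv)] If $\alpha=-1$, then $X$ is a Bessel process of dimension $2\rho+1$. It is recurrent in
$[0,\infty)$ for $\rho<1/2$ and in $(0,\infty)$ for $\rho=1/2$. For $\rho>1/2$ it is transient and
\[
\liminf_{t\to\infty}\frac{\ln(X_t/\sqrt t)}{\ln\ln t}=-\frac1{2\rho-1}\quad\mbox{a.s.}
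\]
\item[v)] If $\alpha=1$, then $X$ is Gaussian. It is recurrent in $\R$ for $\rho\le1/2$ and
transient for $\rho>1/2$, and
\begin{enumerate}
\item[a)] for $\rho<1/2$, $X_t/\sqrt t\law\mathcal N(0,\frac1{1-2\rho})$ and
$\limsup X_t/L(t)=(1-2\rho)^{-1/2}$ a.s.;
\item[b)] for $\rho=1/2$, $X_t/\sqrt{t\ln t}\law\mathcal N(0,1)$ and
$\limsup X_t/\sqrt{2t\ln t\,\ln\ln\ln t}=1$ a.s.;
\item[c)] for $\rho>1/2$, $X_t/t^\rho$ has an a.s.\ limit, of law
$\mathcal N(x_0,\frac1{2\rho-1})$.
\end{enumerate}
\end{enumerate}
\end{thm}

\begin{remarq}
The two constants in v)\,a) are misprinted in \cite[Theorem 4.2]{GO}, as $1/(2\rho-1)$ and
$\sqrt{2/(1-2\rho)}$.
\end{remarq}

\noindent{\bf Proof of Theorems \ref{on-} and \ref{on+}.} Take $\gamma=1$ in (\ref{Z}). Then
$X_t=\sqrt t\,H_{\ln t}$, where $H$ solves (\ref{H}) with $\lambda=1$. Lemma \ref{ergodic} applies
with
\[
(a,p)=\begin{cases}
(1/2,\,2)&\mbox{if }\alpha<1,\\
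(1/2-\rho,\,2)&\mbox{if }\alpha=1\mbox{ and }\rho<1/2,\\
(1/c_{\rho,\alpha},\,\alpha+1)&\mbox{if }\alpha>1\mbox{ and }\rho<0.
\end{cases}
\]
It gives all the assertions in these cases, apart from the recurrence of Bessel processes, which is
classical \cite[Chap.~XI, \S1]{RY}.

Let $\alpha>1$ and $\rho>0$. Since $U_1$ is even, Feller's test \cite[Proposition 5.5.32]{KS} says
that $H$ explodes a.s.\ if $e^{U_1(y)}\int_0^ye^{-U_1}$ is integrable at $+\infty$. This function
is equivalent to $1/(2\rho y^\alpha)$. So $\tau<\infty$ a.s., and Lemma \ref{large} gives
(\ref{blow}).

If $\alpha=1$, then $t^{-\rho}X_t=x_0+\int_1^ts^{-\rho}dB_s$ is a Brownian motion started at $x_0$
and read at time $\int_1^ts^{-2\rho}ds$. This time equals $\ln t$ for $\rho=1/2$ and tends to
$1/(2\rho-1)$ for $\rho>1/2$. The remaining assertions follow.\hfill$\Box$

\subsection{Above the critical line: $2\beta>\alpha+1$}

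\begin{thm}[Attractive case]\label{above-}
Let $(\rho,\alpha,\beta)\in\mathcal P_-$ and $2\beta>\alpha+1$. Then
\begin{equation}\label{brownian}
X\mbox{ is recurrent in }\R,\qquad\frac{X_t}{\sqrt t}\law\mathcal N(0,1),\qquad
\limsup_{t\to\infty}\frac{X_t}{L(t)}=1\quad\mbox{a.s.}
\end{equation}
\end{thm}

\begin{thm}[Repulsive case]\label{above+}
Let $(\rho,\alpha,\beta)\in\mathcal P_+$ and $2\beta>\alpha+1$.
\begin{enumerate}
\item[i)] If $-1<\alpha\le1$, then (\ref{brownian}) holds.
\item[ii)] If $\alpha\le-1$, then $X_t/\sqrt t\law|G|$ with $G\sim\mathcal N(0,1)$, and
$\limsup X_t/L(t)=1$ a.s. For $\alpha=-1$, $X$ is recurrent in $[0,\infty)$. For $\alpha<-1$, it is
recurrent in $(0,\infty)$ if $\beta\ge0$ and transient if $\beta<0$, and in both cases
\begin{equation}\label{lower}
\liminf_{t\to\infty}\frac{X_t}{L_{\rho,\alpha,\beta}(t)}\ge1\quad\mbox{a.s.}
\end{equation}
\item[iii)] If $\alpha>1$, then $0<\PP(\tau=\infty)<1$. Given $\{\tau=\infty\}$, (\ref{brownian})
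holds. On $\{\tau<\infty\}$, (\ref{blow}) holds a.s.
\end{enumerate}
\end{thm}

\begin{remarq}
For the rate in iii), \cite[Theorem 4.7]{GO} refers to the formula of the critical line, which has
$\tau^{(\alpha+1)/2}$ in place of $\tau^\beta$. Lemma \ref{large} shows that the correct factor is
$\tau^\beta$.
\end{remarq}

\noindent{\bf Proof of Theorems \ref{above-} and \ref{above+} for $\alpha>-1$.} The assertions on
explosion are contained in Lemmas \ref{large} and \ref{unstable}. We show that
\begin{equation}\label{close}
X_t-B_t=o(\sqrt t)\quad\mbox{a.s.\ on }\{\tau=\infty\}.
\end{equation}
Since $\kappa<0$, we can take $\theta$ in Lemma \ref{strip} such that $\theta(\alpha+2)-\beta<1/2$.
By Lemma \ref{large}, the second alternative forces $\rho>0$, $\alpha>1$ and $|X_t|\sim\ell t^\nu$.
By Lemma \ref{unstable}, this has probability zero. Hence $X_t=O(t^\theta)$ a.s.\ on
$\{\tau=\infty\}$. We claim that, on this event,
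\begin{equation}\label{occupation}
\int_1^t|X_s|^\alpha ds=O(t^{\theta(\alpha+2)})\quad\mbox{a.s.}
\end{equation}
For $\alpha\ge0$ this is immediate. For $-1<\alpha<0$, the It\^o--Tanaka and occupation times
formulas, applied to the convex function $|x|^{\alpha+2}$, give
\[
\frac{|X_t|^{\alpha+2}-|x_0|^{\alpha+2}}{\alpha+2}=\int_1^t[X_s]^{\alpha+1}dB_s
+\int_1^t|X_s|^\alpha\Big(\frac{\alpha+1}2+\rho s^{-\beta}|X_s|^{\alpha+1}\Big)ds .
\]
The left side is $O(t^{\theta(\alpha+2)})$. So is the stochastic integral, which is a Brownian
motion read at a time $O(t^{2\theta(\alpha+1)+1})$, with $2\theta(\alpha+1)+1<2\theta(\alpha+2)$.
The last parenthesis tends to $(\alpha+1)/2>0$, because $\theta(\alpha+1)<\beta$. This proves
(\ref{occupation}).

It follows that $\int_t^{2t}|b(s,X_s)|ds=O(t^{\theta(\alpha+2)-\beta})$, and summing over dyadic
intervals gives (\ref{close}). The envelope in (\ref{brownian}) is therefore that of $B$. So is the
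limit law, even conditionally on $\{\tau=\infty\}$, by the usual mixing argument:
$(B_t-B_r)/\sqrt t$ is independent of $\{\tau>r\}$, and this event decreases to $\{\tau=\infty\}$
as $r\to\infty$.\hfill$\Box$\\

\noindent{\bf Proof of Theorem \ref{above+} for $\alpha\le-1$.} By L\'evy's theorem, the process
$R_t:=\max_{1\le u\le t}(B_t-B_u)$ has the law of $|B|$. Since $X$ and its drift are nonnegative,
$X\ge R$. As $\kappa<0$, there is $\eta\in(0,1/2)$ with $\alpha\eta-\beta<-1/2$. Given $t$, let $u$
be the last time in $[1,t]$ at which $X_u\le u^\eta$, or $u=1$ if there is none. On $(u,t]$ we have
$X_s^\alpha\le s^{\alpha\eta}$. Integrating (\ref{sde}) from $u$ to $t$, we get
\[
0\le X_t-R_t\le x_0+t^\eta+\rho\int_1^ts^{\alpha\eta-\beta}ds=o(\sqrt t).
\]
This gives the limit law and the upper envelope.

The rest follows because $x^\alpha$ decreases on $(0,\infty)$. If two processes have the same
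additive noise and agree at some time, their difference is absolutely continuous. It stays
nonpositive if its derivative is nonpositive a.e.\ where it is positive. Each comparison below is
started at a deterministic time at which $X>0$ a.s.; by Fubini's theorem almost every time has this
property.

Let $\alpha<-1$, so that $\gamma=2\beta/(\alpha+1)<1$. As $k\le1/2$ in (\ref{Z}), we get $Z\ge H$,
where $H$ solves (\ref{H}) with $\lambda=1$. Lemma \ref{ergodic} and (\ref{convert}) give
(\ref{lower}). If $\beta<0$, then $L_{\rho,\alpha,\beta}\to\infty$ and $X$ is transient. If
$\beta\ge0$, then $X$ lies below a solution of (\ref{H}) with $\lambda=0$, driven by $B$. The scale
function of the latter maps $(0,\infty)$ onto $\R$, so $\liminf X_t=0$.

Let $\alpha=-1$, so that $\beta>0$. Once $\rho t^{-\beta}\le1/4$, we can bound $X$ above by a
Bessel process of dimension $3/2$. So $X$ vanishes at arbitrarily large times. In the last two
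cases, recurrence follows from $\limsup X_t=\infty$.\hfill$\Box$

\subsection{Under the critical line: $2\beta<\alpha+1$}

\begin{thm}[Attractive case]\label{under-}
Let $(\rho,\alpha,\beta)\in\mathcal P_-$ and $2\beta<\alpha+1$. Then the law of
$X_t/t^{\beta/(\alpha+1)}$ converges to $\Pi_{\rho,\alpha}$ in total variation, and
\[
\limsup_{t\to\infty}\frac{X_t}{L_{\rho,\alpha,\beta}(t)}=1\quad\mbox{a.s.}
\]
If $\beta\ge0$, then $X$ is recurrent in $\R$. If $\beta<0$, then $X_t\to0$ a.s.
\end{thm}

\begin{thm}[Repulsive case]\label{under+}
Let $(\rho,\alpha,\beta)\in\mathcal P_+$ and $2\beta<\alpha+1$. Then $X$ is transient, and almost
surely:
\begin{enumerate}
\item[i)] if $\alpha<1$, then
$|X_t|\sim\big(\frac{\rho(1-\alpha)}{1-\beta}\big)^{\frac1{1-\alpha}}\,t^{\frac{1-\beta}{1-\alpha}}$;
\item[ii)] if $\alpha>1$, then $\tau<\infty$ and (\ref{blow}) holds;
\item[iii)] if $\alpha=1$ and $v(t):=\exp\big(\rho t^{1-\beta}/(1-\beta)\big)$, then $X_t/v(t)$
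converges. The limit is Gaussian, with mean $x_0/v(1)$ and variance $\int_1^\infty v(s)^{-2}ds$.
\end{enumerate}
\end{thm}

\begin{remarq}
The rate in ii) is that of \cite[Theorem 4.10]{GO}, since
$\frac\gamma{\alpha-1}+\frac\gamma2=\frac\beta{\alpha-1}$ for $\gamma=\frac{2\beta}{\alpha+1}$.
\end{remarq}

\noindent{\bf Proof of Theorem \ref{under-}.} Below, $C$ is a constant which may change from one
occurrence to the next. Apply It\^o's formula to $X^2$ and to $X^4$, and localise. As $\rho<0$, we
obtain $\EE X_t^2\le x_0^2+t$, and then
\[
4|\rho|\,\EE\int_1^ts^{-\beta}|X_s|^{\alpha+3}ds\le x_0^4+6\int_1^t\EE X_s^2\,ds\le Ct^2 .
\]
Since $\alpha+3>2$, Jensen's inequality gives
\[
\frac1t\int_t^{2t}\EE X_s^2\,ds
\le\Big(\frac1t\int_t^{2t}\EE|X_s|^{\alpha+3}ds\Big)^{\frac2{\alpha+3}}
\le Ct^{\frac{2(1+\beta)}{\alpha+3}}=Ct^{1-\frac{2\kappa}{\alpha+3}} .
\]
Take $\gamma=2\beta/(\alpha+1)<1$ in (\ref{Z}). As $\kappa>0$, summing over dyadic intervals yields
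\[
\EE\int_0^\infty k(s)^2Z_s^2\,ds=\frac{\gamma^2}4\,\EE\int_1^\infty\frac{X_t^2}{t^2}\,dt<\infty .
\]
By Lemma \ref{girsanov} with $u(s,x)=-k(s)x$, the law of $Z$ on ${\rm C}([0,\infty))$ has a density
$D$ with respect to the law $\QQ$ of the solution of (\ref{H}) with $\lambda=0$ and $H_0=x_0$.

Lemma \ref{ergodic} applies to $H$, with $(a,p)=(1/c_{\rho,\alpha},\alpha+1)$. Every almost sure
property of $H$ holds for $Z$, so (\ref{convert}) gives the envelope of $X$ and of $-X$. This
envelope tends to $\infty$ if $\beta\ge0$ and to $0$ if $\beta<0$.

For the limit law, let $D_r$ be the conditional expectation of $D$ given the path $w$ up to time
$r$, and let $(P_s)$ be the semigroup of $H$. By the Markov property, for $s>r$,
\[
\sup_A|\PP(Z_s\in A)-\Pi_{\rho,\alpha}(A)|\le\EE_\QQ|D-D_r|
+\EE_\QQ\big[D_r\,\|P_{s-r}(w_r,\cdot)-\Pi_{\rho,\alpha}\|_{\rm TV}\big].
\]
Let $s\to\infty$, using dominated convergence, and then $r\to\infty$, using martingale
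convergence.\hfill$\Box$\\

\noindent{\bf Proof of Theorem \ref{under+}.} If $\alpha=1$, then
$X_t/v(t)=x_0/v(1)+\int_1^tv(s)^{-1}dB_s$ is a Gaussian martingale bounded in ${\rm L}^2$. Its limit
is a.s.\ nonzero, which gives iii) and transience.

Let $\alpha\ne1$. Take $\theta$ in Lemma \ref{strip} such that $\theta<1/2+\kappa$ and
$\theta<\alpha\theta-\beta+1$. It is enough to show that the first alternative has probability
zero. Indeed, Lemma \ref{large} then shows that, a.s.\ on $\{\tau=\infty\}$, we have $\alpha<1$ and
$|X_t|\sim\ell t^\nu$, while a.s.\ on $\{\tau<\infty\}$ we have $\alpha>1$ and (\ref{blow}).

Define a Brownian motion $\hat B$, with $\hat B_1=0$, by $d\hat B={\rm sgn}(X)\,dB$ before $\tau$
and $d\hat B=dB$ afterwards. Tanaka's formula gives
\begin{equation}\label{tanaka}
|X_t|\ge\hat B_t-\hat B_u+\rho\int_u^ts^{-\beta}|X_s|^\alpha ds,\qquad1\le u\le t<\tau .
\end{equation}
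So the first alternative implies that, a.s.,
\begin{equation}\label{small}
I_t:=\int_t^{2t}s^{-\beta}|X_s|^\alpha ds=O(t^\theta).
\end{equation}
If $\alpha\le0$, it also implies $I_t\ge ct^{\alpha\theta-\beta+1}$ for some $c>0$ and all large
$t$, which contradicts (\ref{small}).

If $\alpha>0$, note that (\ref{tanaka}) gives
$|X_t|\ge\hat R_t:=\max_{1\le u\le t}(\hat B_t-\hat B_u)$. Thus
$I_t\ge\hat I_t:=\int_t^{2t}s^{-\beta}\hat R_s^\alpha\,ds$. By L\'evy's theorem and Brownian
scaling, $\hat I_t/t^{1/2+\kappa}$ converges in law to $\int_1^2s^{-\beta}|W_s|^\alpha ds$, where
$W$ is a Brownian motion with $W_0=0$. This limit is a.s.\ positive. Hence
$\hat I_t/t^\theta\to\infty$ in probability, and so a.s.\ along a subsequence. Again (\ref{small})
is contradicted.\hfill$\Box$

\section{Appendix}

{\bf Proof of Lemma \ref{ergodic}.} The diffusion is recurrent and its speed measure is finite, so
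the ergodic theorem applies. For the envelopes we follow Motoo. After the first visit to $1$, cut
the path into cycles going from $1$ to $2$ and back to $1$. They are i.i.d.\ with finite mean
duration, so $\ln s\sim\ln n$ for $s$ in the $n$-th cycle. The maximum $M_n$ and the minimum $m_n$
of this cycle satisfy
\[
\PP(M_n\ge x)=\frac{S(2)}{S(x)}\quad(x\ge2),\qquad
\PP(m_n\le x)=\frac{S(2)}{S(2)+|S(x)|}\quad(0<x\le1).
\]
Hence $\PP(S(M_n)\ge n^c)\sim S(2)n^{-c}$ for each $c>0$, and the Borel--Cantelli lemmas give
$\limsup\ln S(M_n)/\ln n=1$ a.s. Likewise $\limsup\ln|S(m_n)|/\ln n=1$ a.s.\ when $S(0+)=-\infty$.
It remains to note that $\ln S(x)\sim ax^p$ as $x\to\infty$, and that, as $x\downarrow0$,
$\ln|S(x)|$ is equivalent to $x^{\alpha+1}/c_{\rho,\alpha}$ if $\alpha<-1$ and to $(1-2\rho)\ln x$
if $\alpha=-1$, $\rho>1/2$.\hfill$\Box$\\

\noindent{\bf Proof of Lemma \ref{girsanov}.} Let $\sigma_n$ be the first time $s<\zeta$ at which
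$\int_0^su(r,Y_r)^2dr=n$, or $\infty$ if there is none. The martingale
$-\int_0^{\,\cdot\wedge\sigma_n\wedge\zeta}u(r,Y_r)dW_r$ has bracket at most $n$. Its stochastic
exponential is thus uniformly integrable with a positive limit, and defines a probability $\PP_n$
equivalent to $\PP$. Under $\PP_n$, the process $Y$ solves the equation of $H$ up to
$\sigma_n\wedge\zeta$.

Weak existence and uniqueness in law hold for that equation \cite[Theorem 5.5.15]{KS}. Stop $Y$ at
$\sigma_n$ or on leaving $[-m,m]$, whichever comes first, and continue it by a solution of that
equation. Under $\PP_n$ the resulting process has law $\QQ$. Letting $m\to\infty$, we see that $Y$
does not explode before $\sigma_n$, and that $Y$ stopped at $\sigma_n$ has the law of $H$ stopped by
the same rule. Therefore
\[
\PP_n\big(\zeta=\infty,\ Y\in A\cap\{J<n\}\big)=\QQ\big(A\cap\{J<n\}\big).
\]
Since $\PP_n$ and $\PP$ have the same null sets, the lemma follows by taking the union over
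$n$.\hfill$\Box$

\end{document}
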